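\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\chisc}{\chi_{\mathrm{sc}}}
\newcommand{\chiad}{\chi_{\mathrm{ad}}}
\newcommand{\chad}{\mathrm{ch}_{\mathrm{ad}}}
\newcommand{\chsep}{\mathrm{ch}_{\mathrm{sep}}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Single-conflict colorings of graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a graph in which each edge forbids one pair of colors at its endpoints, a \emph{single-conflict coloring} is a vertex coloring that avoids every forbidden pair. We prove that on a surface of Euler genus $g$, the number of colors needed to guarantee such a coloring is $(1+o(1))(6g)^{1/4}$. This closes the logarithmic gap left by Dvo\v{r}\'ak, Esperet, Kang, and Ozeki (Journal of Graph Theory, 2021) and also determines the leading constant. The same formula holds for adaptable coloring and for choosability with separation. Our main tool is an asymptotically sharp spectral condition for the existence of an independent transversal in a locally sparse graph.
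\end{abstract}

\maketitle

\section{Introduction}
Our graphs are finite and simple, our multigraphs are finite and loopless, and all logarithms are natural.
Suppose that each edge $e=uv$ of a multigraph $G$ is given a pair of colors $c_u(e),c_v(e)\in[k]$, which we call the \emph{conflict} of $e$. A \emph{single-conflict coloring} of $G$ is a map $\varphi:V(G)\to[k]$ for which no edge $e=uv$ satisfies both $\varphi(u)=c_u(e)$ and $\varphi(v)=c_v(e)$. The \emph{single-conflict chromatic number} $\chisc(G)$, introduced by Dvo\v{r}\'ak, Esperet, Kang, and Ozeki \cite{DEKO}, is the least $k$ for which such a coloring exists for every choice of conflicts.

Several older coloring problems fit into this framework. A vertex coloring of an edge-colored graph $G$ is \emph{adapted} if no edge has the same color as both of its endpoints. The \emph{adaptable chromatic number} $\chiad(G)$ \cite{HZ} is the least $k$ such that every edge coloring from $[k]$ admits an adapted coloring from $[k]$. The \emph{adaptable choosability} $\chad(G)$ \cite{KZ} is the least $k$ such that every edge coloring admits an adapted coloring from any given lists of size $k$. The \emph{separation choosability} $\chsep(G)$ \cite{KTV} is the least $k$ such that $G$ can be properly colored from any lists of size $k$ in which adjacent vertices share at most one color. In each of these problems, an edge excludes at most one pair of colors, and it follows easily that
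\begin{equation}\label{eqn:chain}
\max\{\chiad(G),\chsep(G)\}\le\chad(G)\le\chisc(G).
\end{equation}

Single-conflict coloring can in turn be expressed in the language of independent transversals. Let $H$ be a graph whose vertices are partitioned into independent sets $V_1,\dots,V_N$, called \emph{parts}. An \emph{independent transversal} is an independent set with one vertex in each part, and the \emph{local degree} of $H$ is the largest number of neighbors that a vertex has in a single part. Given a multigraph $G$ with conflicts, we take a part $\{v\}\times[k]$ for each vertex $v$, and we join $(u,c_u(e))$ to $(v,c_v(e))$ for each edge $e=uv$. The independent transversals of this \emph{conflict graph} are the single-conflict colorings of $G$, and its local degree is at most the edge multiplicity of $G$.

Extending a list coloring theorem of Reed and Sudakov \cite{RS}, Loh and Sudakov \cite{LS} showed that a graph with parts of size $k$ and local degree $o(k)$ has an independent transversal if its maximum degree is at most $(1-o(1))k$. Glock and Sudakov \cite{GS}, and independently Kang and Kelly \cite{KK}, proved that it is enough to impose this bound on the average degree within each part. Their result implies that $\chisc(G)\le(1+o(1))\sqrt{\Delta}$ for graphs $G$ of maximum degree $\Delta$.

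A classical question for any coloring parameter asks how large it can be on a given surface. For the chromatic number, the Map Color Theorem \cite{Ringel} states that on a surface of Euler genus $g\ge3$, the answer is the Heawood number
\begin{equation}\label{eqn:heawood}
\left\lfloor\frac{7+\sqrt{1+24g}}{2}\right\rfloor=(1+o(1))\sqrt{6g},
\end{equation}
and that a complete graph of this order embeds in the surface. We write $f_\mu(g)$ for the largest value of $\chisc(G)$ over all multigraphs $G$ of edge multiplicity at most $\mu$ that embed in a surface of Euler genus $g$. Dvo\v{r}\'ak, Esperet, Kang, and Ozeki \cite{DEKO} proved that
\begin{equation}\label{eqn:deko}
\Omega(g^{1/4})\le f_1(g)\le O(g^{1/4}\log g),
\end{equation}
which left open whether the logarithmic factor is needed, even for separation choosability. A bound of Bradshaw and Masa\v{r}\'ik \cite{BM} for degenerate graphs allows $\log g$ to be replaced by $\sqrt{\log g}$.

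In this paper, we will show that $f_1(g)=(1+o(1))(6g)^{1/4}$, and that the same formula gives the maximum of each of the four parameters in (\ref{eqn:chain}). More generally, we will show that $f_\mu(g)=(1+o(1))\sqrt{\mu}\,(6g)^{1/4}$ whenever $\mu\le g^{1/2-\alpha}$ for a fixed $\alpha>0$. The lower bounds come from known constructions, and our contribution is the upper bound. The degrees of a graph on a surface can be very uneven, so the theorems of \cite{GS,KK} do not apply directly. We will prove that when the local degree is at most $k/\mathrm{polylog}\,k$, their average degree condition can be relaxed to a condition on a single eigenvalue. As further consequences, we will see that the maximum degree can be replaced by the spectral radius both in the bound $\chisc(G)\le(1+o(1))\sqrt\Delta$ and in the theorem of Reed and Sudakov.

\section{A lower bound for $f_\mu(g)$}
In this section, we use complete graphs to bound $f_\mu(g)$ from below. The adapted coloring construction goes back to Erd\H{o}s and Gy\'arf\'as \cite{EG}. The list construction is based on a graph of F\"uredi \cite{Furedi}, and the bound that it gives for fixed $\mu$ is due to F\"uredi, Kostochka, and Kumbhat \cite{FKK}. We include the short arguments for completeness.

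\begin{theorem}\label{thm:LB}
Every surface of Euler genus $g$ contains a graph $G$ for which $\chiad(G)$ and $\chsep(G)$ are both at least $(1-o(1))(6g)^{1/4}$. Moreover, $f_\mu(g)\ge(1-o(1))\sqrt\mu\,(6g)^{1/4}$ as $g\to\infty$, uniformly in $\mu$.
\end{theorem}
\begin{proof}
Let $n$ be the number in (\ref{eqn:heawood}), so that $K_n$ embeds in the surface. All of our parameters are monotone under taking subgraphs.

First, choose a prime $q=(1-o(1))\sqrt n$ with $q^2\le n$, and consider the complete graph on $\mathbb F_q^2$. We use the $q-1$ nonzero elements of $\mathbb F_q$ as colors. We color an edge with the slope of the line through its endpoints if this slope is finite and nonzero, and arbitrarily otherwise. In an adapted coloring, the vertices of color $a$ lie on distinct lines of slope $a$, so there are at most $q$ of them. Since $q(q-1)<q^2$, no adapted coloring exists, and hence $\chiad(K_n)\ge q$.

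Next, let $\mu$ be fixed. By the prime number theorem for arithmetic progressions, there is a prime $q\equiv1\pmod\mu$ with $q^2\le\mu n$ and $q=(1-o(1))\sqrt{\mu n}$. Let $\Gamma$ be the subgroup of $\mathbb F_q^*$ of order $\mu$. We use the $(q^2-1)/\mu$ orbits $[x]$ of $\Gamma$ on $\mathbb F_q^2\setminus\{0\}$ both as the vertices of a complete graph and as colors, and we give $[x]$ the list $\{[a]:a\cdot x\in\Gamma\}$, which has size $q$. Two distinct vertices $[x]$ and $[y]$ share $\mu$ colors if $x$ and $y$ are linearly independent, and no colors otherwise. After one color is deleted from all lists, every list has at least $q-1$ colors, but there are fewer colors than vertices, so no proper coloring exists. For $\mu=1$, this gives $\chsep(K_n)\ge(1-o(1))\sqrt n$. In general, we represent each color shared by two vertices with a separate edge, and we obtain $f_\mu(g)\ge(1-o(1))\sqrt{\mu n}$.

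Finally, let $b=\lfloor\sqrt\mu\rfloor$. In an uncolorable instance on a simple graph, we may replace each color by $b$ copies and each conflict by the corresponding $b^2$ conflicts. The new instance is again uncolorable, so $f_\mu(g)\ge(\sqrt\mu-1)(f_1(g)-1)$. Using this inequality for large $\mu$ and the previous paragraph for the finitely many remaining values, we obtain a bound that is uniform in $\mu$.
\end{proof}

\section{A spectral lemma and an upper bound on $f_\mu(g)$}
In this section, we prove an upper bound that matches Theorem \ref{thm:LB}. Most of the work goes into a lemma on independent transversals. Given a graph $H$ with parts $V_1,\dots,V_N$, we define its \emph{part matrix} to be the symmetric matrix $A$ in which $A_{ij}$ is the number of edges between $V_i$ and $V_j$. We write $\lambda(A)$ for the spectral radius of $A$, and for a graph $G$, we write $\lambda(G)$ for the spectral radius of its adjacency matrix.

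We will need two probabilistic tools. The first is the Lov\'asz Local Lemma (see \cite{EL} and \cite[Chapter 4]{MR}).

\begin{lemma}\label{lem:LLL}
Consider finitely many events, each of which has probability at most $p$ and is mutually independent of all but at most $D$ of the others. If $ep(D+1)\le1$, then with positive probability none of the events occurs.
\end{lemma}

The second is a concentration inequality for the weight of a random union.

\begin{lemma}\label{lem:cover}
Let $\Omega$ be a finite set with nonnegative weights of sum at most $W$, and let $C_1,\dots,C_m\subseteq\Omega$ each have weight at most $c$. Select the sets $C_a$ independently, with arbitrary probabilities, and let $X$ be the weight of the union of the selected sets. Then, for $0<z\le W$,
\[\Pr(|X-\E X|\ge z)\le2\exp\left(-\frac{z^2}{3cW}\right).\]
\end{lemma}
\begin{proof}
Let $X_a$ be the value of $X$ when $C_a$ is left out. Then $0\le X-X_a\le c$ and $\sum_a(X-X_a)\le X$, which means that $Z=X/c$ is a self-bounding function of independent variables. For such a function, each of the events $Z\ge\E Z+y$ and $Z\le\E Z-y$ has probability at most $\exp(-y^2/(2\E Z+2y/3))$ \cite[Section 6.7]{BLM}. We take $y=z/c$ and use $\E Z\le W/c$.
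\end{proof}

We can now state our spectral lemma.

\begin{lemma}\label{lem:spectral}
Let $0<\epsilon<1$, and let $k$ be sufficiently large in terms of $\epsilon$. Let $H$ be a graph with parts $V_1,\dots,V_N$ of size $k$ and with part matrix $A$. Suppose that
\begin{itemize}
\item $\lambda(A)\le(1-\epsilon)k^2$,
\item the local degree of $H$ is at most $k/(\log k)^{300/\epsilon}$.
\end{itemize}
Then $H$ has an independent transversal.
\end{lemma}

The average degree condition of \cite{GS,KK} says that every row sum of $A$ is at most $(1-\epsilon)k^2$, which implies our first hypothesis. Like \cite{GS,KK,LS,RS}, we build the transversal by a wasteful nibble. We use the equalizing coin flips described in \cite{MR}, and we use the observation from \cite{GS,KK} that vertices of large degree are the most likely to be deleted. The new feature is that each part is processed at its own speed, given by a Perron eigenvector of $A$. A useful example to keep in mind is the conflict graph of a star with $k^3$ leaves. If all parts move at the same speed, then the leaves can quickly destroy every color at the center, whereas the Perron eigenvector makes the center move first.

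\begin{proof}
Throughout the proof, $\epsilon$ is fixed and asymptotics are with respect to $k$. We set
\[
\ell=\log k,\qquad\eta=\ell^{-3},\qquad\delta=\ell^{-5},\qquad T=\frac{20}{\epsilon}\log\ell,\qquad Q=\ell^{30/\epsilon},\qquad\nu=\frac{k}{Q^{10}},
\]
and we write $\beta=1-\epsilon/4$ and $\kappa=1+\epsilon/8$. The local degree of $H$ is at most $\nu$, and $\nu\ge1$. We say that two indices $i,j$ are \emph{adjacent} if $A_{ij}>0$. Since $\sum_jA_{ij}^2=(A^2)_{ii}\le\lambda(A)^2$, each index is adjacent to at most $k^4$ others.

\medskip
\noindent\emph{Speeds and ages.}
By applying the Perron--Frobenius theorem to each irreducible block of $A$, we find a positive vector $r$ with $Ar\le(1-\epsilon)k^2r$. We round each entry down to a power of $1+\eta$, so that $r_i=(1+\eta)^{-b_i}$ for an integer $b_i$. After rounding, we have
\begin{equation}\label{eqn:perron}
\sum_jA_{ij}r_j\le(1-\epsilon/2)k^2r_i\qquad\text{for all }i.
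\end{equation}
In particular, $r_j\le k^2r_i$ whenever $i$ and $j$ are adjacent, so adjacent indices satisfy $|b_i-b_j|\le R$, where $R=\lceil3\ell/\eta\rceil$. We let $J_i=\{j:r_j\le Q^3r_i\}$. By (\ref{eqn:perron}),
\begin{equation}\label{eqn:fast}
\sum_{j\notin J_i}A_{ij}\le k^2/Q^3.
\end{equation}

Our procedure runs in rounds indexed by consecutive integers $t$, starting from $\min_ib_i-R$. We define the \emph{age} of $i$ in round $t$ by
\[\theta_i(t)=\max\left\{0,\frac{(1+\eta)^{t-b_i}-1}{k}\right\},\]
and we write $a_i(t)=\theta_i(t+1)-\theta_i(t)$ and $\tau(t)=\eta(1+\eta)^t/k$. If $t\ge b_i$, then $a_i(t)=\tau(t)r_i=\eta(\theta_i(t)+1/k)$. If $t<b_i$, then $a_i(t)=0$ and $\tau(t)r_i<1/k$. In both cases,
\begin{equation}\label{eqn:step}
a_i(t)\le\tau(t)r_i\le a_i(t)+1/k.
\end{equation}
The \emph{deadline} $d_i$ is the first round in which the age of $i$ is at least $T$. Note that $b_i<d_i\le b_i+2\ell/\eta$. We say that $i$ is \emph{awake} in round $t$ if $t\ge b_i-R$, and we let $n_i(t)=\max\{0,t-b_i+R\}$ be the number of earlier rounds in which $i$ was awake. For all $t\le d_i$, we have
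\begin{equation}\label{eqn:small}
\theta_i(t)\le T+1,\qquad\tau(t)r_i\le\eta(T+2),\qquad\delta n_i(t)\le6/\ell.
\end{equation}

\medskip
\noindent\emph{The invariants.}
At the start of round $t$, we will have a set $U$ of \emph{unfinished} indices and an independent set $I$ consisting of one vertex from each part $V_i$ with $i\notin U$. For each $i\in U$, we will also have a \emph{list} $L_i\subseteq V_i$ of vertices with no neighbor in $I$. We only consider vertices that belong to the current lists, and indices always range over $U$. The \emph{load} of a vertex $x\in L_i$ is
\[u(x)=\sum_{j\in J_i}\deg(x,L_j)\,c_{ij},\qquad\text{where}\qquad c_{ij}=\frac{r_je^{\theta_j(t)}}{kr_i}\]
and $\deg(x,L_j)$ is the number of neighbors of $x$ in $L_j$. We write $\bar u_i$ for the average load on $L_i$. We will maintain the following properties for every $i\in U$:
\begin{enumerate}
\item[(P1)] $t\le d_i$,
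\item[(P2)] $|L_i|\ge k\exp(-\beta\theta_i(t)-7\delta n_i(t))$,
\item[(P3)] $\bar u_i\le1-\epsilon/2+12\delta n_i(t)$.
\end{enumerate}
In the first round, we take $U=[N]$, $I=\emptyset$, and $L_i=V_i$. All ages are then zero, and (P3) follows from (\ref{eqn:perron}). If we can always pass from one round to the next, then by (P1), the set $U$ is eventually empty, and $I$ is an independent transversal.

We therefore fix a round $t$ in which (P1)--(P3) hold, and we drop $t$ from our notation. By (\ref{eqn:small}), for each $i\in U$ we have
\begin{equation}\label{eqn:crude}
|L_i|\ge(1-o(1))ke^{-\beta\theta_i}\ge\ell^2k/Q,\qquad\kappa\bar u_i\le\beta,\qquad c_{ij}\le Q^4/k\quad\text{for }j\in J_i.
\end{equation}

\medskip
\noindent\emph{One round.}
For each $j\in U$, we define
\[p_j=\begin{cases}a_j/|L_j|&\text{if }t<d_j,\\ \ell^2/|L_j|&\text{if }t=d_j.\end{cases}\]
We form a random set $S$ by including each vertex $y\in L_j$ independently with probability $p(y)=p_j$. By (\ref{eqn:crude}), $p_j\le Q/k$. We claim that
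\begin{equation}\label{eqn:rate}
p_j\le-\log(1-p_j)\le\kappa\tau r_je^{\theta_j}/k.
\end{equation}
As $p_j=o(1)$, by (\ref{eqn:crude}) it is enough to check that $p_j|L_j|\le\tau r_je^{(1-\beta)\theta_j}$. When $t<d_j$, this follows from (\ref{eqn:step}). When $t=d_j$, it holds because $\tau r_j\ge\eta=\ell^{-3}$ and $e^{(1-\beta)\theta_j}\ge e^{\epsilon T/4}=\ell^5$.

For $x\in L_i$, let $h(x)=\kappa\tau r_iu(x)$. By (\ref{eqn:crude}), the average of $h$ on $L_i$ is at most $\beta\tau r_i$. By (\ref{eqn:fast}), the expected number of edges between $L_i$ and $S\cap\bigcup_{j\notin J_i}L_j$ is at most $k/Q^2\le|L_i|/Q$. Together with (\ref{eqn:rate}), these two facts give
\begin{equation}\label{eqn:hits}
\sum_{x\in L_i}\sum_{z\sim x}p(z)\le|L_i|\left(\tau r_i+1/Q\right)\qquad\text{for all }i\in U.
\end{equation}

Now, we define the new lists. If $i$ is not awake, then we let $L_i'=L_i$. In this case, each index $j$ adjacent to $i$ has $t<b_j$, so $p_j=0$ and $\theta_j(t+1)=0$. Hence, no vertex of $L_i$ has a neighbor in $S$, no load in $L_i$ increases, and (P1)--(P3) continue to hold for $i$.

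Suppose that $i$ is awake. By (\ref{eqn:rate}), the probability $q(x)$ that $x\in L_i$ has no neighbor in $S\cap\bigcup_{j\in J_i}L_j$ is at least $e^{-h(x)}$. We \emph{discard} $x$ with probability $1-e^{-h(x)}/q(x)$, independently of all other choices. We let $K_i$ be the set of vertices in $L_i$ that are not discarded and that have no such neighbor, so that
\[\Pr(x\in K_i)=e^{-h(x)}.\]
We let $Y_i$ be the set of vertices in $L_i$ with a neighbor in $S\cap\bigcup_{j\notin J_i}L_j$, and we put
\[L_i'=\{x\in K_i\setminus Y_i:u(x)\le Q^3\}.\]
Again, no vertex of $L_i'$ has a neighbor in $S$.

Finally, whenever $S\cap L_j$ contains a vertex with no neighbor in $S$, we add one such vertex to $I$ and remove $j$ from $U$. The set $I$ stays independent, and it has no neighbor in the new lists.

\medskip
\noindent\emph{Estimates for one part.}
We fix an awake index $i\in U$, and we write $s=|L_i|$ and $\sigma=\E|K_i|=\sum_{x\in L_i}e^{-h(x)}$. By Jensen's inequality,
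\begin{equation}\label{eqn:sigma}
\sigma\ge se^{-\beta\tau r_i}=(1-o(1))s.
\end{equation}
Let $J=\{j\in J_i\cap U:t<d_j\}$. For $j\in J$, we give each edge between $L_i$ and $L_j$ the weight $c_{ij}e^{a_j}$, which is the value of $c_{ij}$ in the next round, and we let $W_j$ be the total weight of these edges. Since $e^{a_j}\le2$, it follows from (\ref{eqn:crude}) and the local degree bound that
\begin{equation}\label{eqn:weights}
\sum_{j\in J}W_j\le2s\qquad\text{and}\qquad W_j\le\frac{2\nu sQ^4}{k}=\frac{2s}{Q^6}.
\end{equation}
Let $\Omega$ be the set of weighted edges $xy$, with $x\in L_i$, for which $u(x)\le Q^3$. We define two random variables:
\begin{itemize}
\item $X$ is the total weight of the edges $xy\in\Omega$ such that $x\in K_i$ and the list containing $y$ is disjoint from $S$,
\item $Z$ is the sum of $W_j$ over all $j\in J$ such that some vertex of $S\cap L_j$ has a neighbor in $S$.
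\end{itemize}
We will show that with probability at least $1-8e^{-\ell^2/2}$, all of the following hold:
\begin{enumerate}
\item[(i)] $|K_i|\ge\sigma-\delta s$,
\item[(ii)] $|Y_i|\le s/Q+\delta s$,
\item[(iii)] $X\le(1+\delta)\bar u_i\sigma+\delta s$,
\item[(iv)] $Z\le\delta s$,
\item[(v)] if $t=d_i$, then $S\cap L_i'\ne\emptyset$.
\end{enumerate}

We have already seen that $\E|Y_i|\le s/Q$. For $x\in L_i$ and $j\in J$, we have $\nu p_j\le Q^{-9}$, and hence
\[\Pr(x\in K_i\text{ and }S\cap L_j=\emptyset)=e^{-h(x)}(1-p_j)^{|L_j|-\deg(x,L_j)}\le e^{-h(x)}e^{-a_j+\nu p_j}\le(1+\delta)e^{-h(x)}e^{-a_j}.\]
Since $e^{-h(x)}$ is a decreasing function of $u(x)$, Chebyshev's sum inequality gives
\[\E X\le(1+\delta)\sum_{x\in L_i}u(x)e^{-h(x)}\le(1+\delta)\bar u_i\sigma.\]
Next, we apply Lemma \ref{lem:cover}. Each of $L_i\setminus K_i$ and $Y_i$ is a union of independently selected sets of size at most $\nu$. The set of edges in $\Omega$ that do not contribute to $X$ is also such a union. Indeed, discarding a vertex $x$ removes the edges of $\Omega$ at $x$, which have weight at most $2Q^3$. Placing a vertex $z\in L_j$ in $S$, where $j\in J_i$, removes the edges of $\Omega$ at the at most $\nu$ neighbors of $z$ in $L_i$, along with the edges of $\Omega$ that meet $L_j$. These have weight at most $2\nu Q^3+2\nu Q^4$. In all three cases, we may use the lemma with $W=2s$ and $c=4\nu Q^4$, so a deviation of $\delta s$ from the mean has probability at most
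\[2\exp\left(-\frac{\delta^2s}{24\nu Q^4}\right)\le2\exp(-Q^4/24)\le2e^{-\ell^2}.\]
Here, we used $s/\nu\ge Q^9$ and $\delta^2\ge1/Q$. This takes care of (i)--(iii).

For (iv), we use a moment argument in the style of \cite{JOR}. Let $M=\lceil\ell^2\rceil$, and let $F$ be a set of at most $2M$ vertices with $\Pr(F\subseteq S)>0$. We always have
\begin{equation}\label{eqn:Z}
Z\le\sum_{\substack{j\in J\\L_j\cap F\ne\emptyset}}W_j+\sum_{j\in J}W_j\sum_{y\in L_j\setminus F}\ \sum_{z\sim y}\mathbf 1[y,z\in S].
\end{equation}
We condition on $F\subseteq S$ and consider the inner double sum for a fixed $j\in J$. The pairs with $z\in F$ contribute at most $2M\nu p_j\le2MQ^{-9}$ to its expectation. By (\ref{eqn:hits}) and (\ref{eqn:small}), the pairs with $z\notin F$ contribute at most
\[p_j|L_j|(\tau r_j+1/Q)=a_j(\tau r_j+1/Q)\le\eta^2(T+2)^2+1/Q=o(\delta).\]
By (\ref{eqn:weights}), the conditional expectation of the right side of (\ref{eqn:Z}) is therefore at most $4Ms/Q^6+o(\delta s)\le\delta s/2$. It follows by induction on $m$ that
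\[\E[Z^m\mid F\subseteq S]\le(\delta s/2)^m\qquad\text{whenever }0\le m\le M\text{ and }|F|\le2(M-m).\]
For the induction step, we bound one factor of $Z$ using (\ref{eqn:Z}), and we apply the induction hypothesis with the set $F$ in the first sum and with the set $F\cup\{y,z\}$ in the second. Taking $m=M$ and $F=\emptyset$, we see from Markov's inequality that (iv) fails with probability at most $2^{-M}\le e^{-\ell^2/2}$.

If (i) and (ii) hold, then since at most $s/Q^3$ vertices of $L_i$ have load above $Q^3$, we have
\begin{equation}\label{eqn:newsize}
|L_i'|\ge\sigma-3\delta s\ge(1-6\delta)\sigma\ge s/2.
\end{equation}
As $V_i$ is an independent set of $H$, the random sets $L_i'$ and $S\cap L_i$ are independent. Hence, when $t=d_i$, the probability that (i) and (ii) hold and (v) fails is at most $(1-\ell^2/s)^{s/2}\le e^{-\ell^2/2}$. This proves our claim about (i)--(v).

\medskip
\noindent\emph{Completing the round.}
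For each awake $i\in U$, let $B_i$ be the event that one of (i)--(v) fails. This event is determined by the random choices in parts whose indices are within distance $2$ of $i$ in the adjacency graph of the indices. Thus, it is mutually independent of all but at most $(k^4+1)^4$ of the other events. Since $e^{\ell^2/2}$ grows faster than every power of $k$, Lemma \ref{lem:LLL} gives an outcome in which no event $B_i$ occurs. We fix this outcome.

By (v), every index with deadline $t$ is removed from $U$, so (P1) holds in the next round. Let $i$ be an awake index that remains unfinished. By (\ref{eqn:newsize}), (\ref{eqn:sigma}), and (\ref{eqn:step}),
\[|L_i'|\ge(1-6\delta)s\,e^{-\beta(a_i+1/k)}\ge s\,e^{-\beta a_i-7\delta},\]
which gives (P2). If $j\in J_i$ also remains unfinished, then $j\in J$, and either $S\cap L_j=\emptyset$ or some vertex of $S\cap L_j$ has a neighbor in $S$. The total load of $L_i'$ in the next round is therefore at most $X+Z$. As $\bar u_i\le1$ and $s\le2\sigma$, the new average load is at most
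\[\frac{(1+\delta)\bar u_i\sigma+2\delta s}{(1-6\delta)\sigma}\le\frac{\bar u_i+5\delta}{1-6\delta}\le\bar u_i+12\delta.\]
This gives (P3) and completes the proof.
\end{proof}

With Lemma \ref{lem:spectral} in hand, our upper bound follows from Euler's formula. We will use the fact that a graph $G$ with $m$ edges has $\lambda(G)\le\sqrt{2m}$, which holds because the squares of its eigenvalues add up to $2m$.

\begin{theorem}\label{thm:UB}
Let $\alpha>0$ be fixed. If $1\le\mu\le g^{1/2-\alpha}$, then $f_\mu(g)\le(1+o(1))\sqrt\mu\,(6g)^{1/4}$ as $g\to\infty$.
\end{theorem}
\begin{proof}
We fix $0<\epsilon<1$ and let $k=\lceil(1+\epsilon)\sqrt\mu\,(6g)^{1/4}\rceil$. For large $g$, we have $k\le g$ and $k/\mu\ge g^{\alpha/2}\ge k^{\alpha/2}$. Suppose that some multigraph $G$ of edge multiplicity at most $\mu$ embeds in a surface of Euler genus $g$ and has an assignment of conflicts from $[k]$ with no single-conflict coloring. We choose $G$ with as few vertices as possible, and we let $G_0$ be its underlying simple graph, with $n$ vertices and $m$ edges.

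By minimality, $G-v$ has a single-conflict coloring for each vertex $v$. Each neighbor of $v$ excludes at most $\mu$ colors at $v$, and the coloring does not extend to $v$. Hence, $G_0$ has minimum degree at least $k/\mu$, and $n\le2m\mu/k=o(m)$. Euler's formula gives $m\le3(n-2+g)$, and so $m\le(3+o(1))g$.

The conflict graph of $G$ has local degree at most $\mu\le k^{1-\alpha/2}$, and its part matrix $A$ is entrywise at most $\mu$ times the adjacency matrix of $G_0$. Therefore, when $g$ is large,
\[\lambda(A)\le\mu\sqrt{2m}\le(1+o(1))\mu\sqrt{6g}\le\frac{1+o(1)}{(1+\epsilon)^2}\,k^2\le(1-\epsilon/2)k^2.\]
By Lemma \ref{lem:spectral}, the conflict graph has an independent transversal, a contradiction. Thus $f_\mu(g)\le k$, and as $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

Lemma \ref{lem:spectral} also has consequences that do not involve surfaces, and we give two of them. The first is an analogue of Wilf's bound $\chi(G)\le\lambda(G)+1$ \cite{Wilf}. Since $\lambda(G)$ is at most the maximum degree of $G$, it strengthens the bound on $\chisc(G)$ that follows from \cite{GS,KK}.

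\begin{theorem}\label{thm:wilf}
Every graph $G$ with $\lambda(G)\le\rho$ satisfies $\chisc(G)\le(1+o(1))\sqrt\rho$ as $\rho\to\infty$. Consequently, for each of the four parameters in (\ref{eqn:chain}), the least number of edges in a graph for which the parameter exceeds $k$ is $(\frac12+o(1))k^4$.
\end{theorem}
\begin{proof}
With $k$ colors, a conflict graph of $G$ has local degree at most $1$, and its part matrix has spectral radius at most $\rho$. Thus, Lemma \ref{lem:spectral} applies when $k$ is large and $(1-\epsilon)k^2\ge\rho$. Taking $\rho=\sqrt{2m}$ gives the lower bound on the number $m$ of edges. The complete graphs in the proof of Theorem \ref{thm:LB} give the matching upper bound.
\end{proof}

Our second consequence concerns \emph{cooperative list colorings} \cite{Bradshaw}, in which we are given a family of graphs and must cover all of their vertices using one independent set from each graph.

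\begin{theorem}\label{thm:coop}
Let $0<\epsilon<1$, and let $k$ be sufficiently large. Let $G_1,\dots,G_m$ be graphs on subsets of a set $V$, each with spectral radius at most $(1-\epsilon)k$. If every $v\in V$ belongs to at least $k$ of these graphs, then there are independent sets $I_c$ of $G_c$, for $1\le c\le m$, whose union is $V$.
\end{theorem}
\begin{proof}
By passing to induced subgraphs, we may assume that every $v\in V$ belongs to exactly $k$ graphs. Let $H$ be the disjoint union of $G_1,\dots,G_m$, with one part for each $v\in V$, consisting of the $k$ copies of $v$. Then $H$ has local degree at most $1$, and its part matrix $A$ is the sum of the adjacency matrices of the graphs $G_c$. For each $x\in\mathbb R^V$,
\[x^{\mathsf T}Ax\le(1-\epsilon)k\sum_{c=1}^m\sum_{v\in V(G_c)}x_v^2=(1-\epsilon)k^2\|x\|^2.\]
As $A$ is nonnegative, this means that $\lambda(A)\le(1-\epsilon)k^2$. By Lemma \ref{lem:spectral}, $H$ has an independent transversal, which gives the sets $I_c$.
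\end{proof}

To apply Theorem \ref{thm:coop} to ordinary list coloring, we let $G_c$ be the subgraph induced by the vertices whose lists contain the color $c$. We find that lists of size $(1+o(1))\rho$ suffice whenever $\lambda(G_c)\le\rho$ for all $c$. The theorem of Reed and Sudakov \cite{RS} is the case in which each $G_c$ has maximum degree at most $\rho$.

\section{Conclusion}
Theorems \ref{thm:LB} and \ref{thm:UB}, together with (\ref{eqn:chain}), allow us to replace (\ref{eqn:deko}) with
\[(1-o(1))(6g)^{1/4}\le\max_G\min\{\chiad(G),\chsep(G)\}\le\max_G\chad(G)\le f_1(g)\le(1+o(1))(6g)^{1/4},\]
where $G$ ranges over the graphs on any one surface of Euler genus $g$. For multigraphs, we have not determined whether $f_\mu(g)=(1+o(1))\sqrt\mu\,(6g)^{1/4}$ throughout the range $\mu=o(\sqrt g)$. This would follow if Lemma \ref{lem:spectral} held for local degree $o(k)$, as the theorems of \cite{GS,KK,LS} do. However, the lemma is false in that generality. To show this, we adapt a recursive construction of Bradshaw \cite{Bradshaw} for cooperative colorings of star forests.

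\begin{proposition}\label{prop:local}
For every integer $K\ge1$, there is an integer $k\le\exp(O(2^K))$ and a graph with parts of size $k$, local degree at most $k/K$, and no independent transversal, whose part matrix $A$ satisfies $\lambda(A)\le k^2/K$.
\end{proposition}
\begin{proof}
Let $n_0=1$, and for $t\ge1$, let $m_t=tn_{t-1}$ and $n_t=1+m_t^2$. Let $k=Km_1\cdots m_K$. Since $m_{t+1}\le2(t+1)m_t^2$, we have $\log m_t=O(2^t)$, and hence $\log k=O(2^K)$. We divide every part into $K$ equal \emph{blocks}, numbered $1,\dots,K$. For each set $B\subseteq[K]$ of size $t$, we construct a graph $H_B$ with $n_t$ parts that has no independent transversal inside the blocks numbered by $B$.

We let $H_\emptyset$ be a single part. For $t\ge1$, we begin with a new \emph{central} part. For each $i\in B$, we divide block $i$ of the central part into $m_t$ equal cells. For each cell, we take a new copy of $H_{B\setminus\{i\}}$, and we join the cell completely to block $i$ of every part in the copy. The resulting graph has $1+tm_tn_{t-1}=n_t$ parts. An independent transversal inside the blocks of $B$ would meet the central part in a cell of some block $i\in B$. It would then avoid block $i$ throughout the corresponding copy of $H_{B\setminus\{i\}}$, which is impossible.

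Thus, $H_{[K]}$ has no independent transversal, and its local degree is at most $k/K$. Its part matrix is a sum of $K$ matrices, one for each value of $t$. The matrix for $t$ is the adjacency matrix of a disjoint union of stars with $m_t^2$ leaves, multiplied by $k^2/(K^2m_t)$, so its norm is $k^2/K^2$. Hence, $\lambda(A)\le k^2/K$.
\end{proof}

The local degree at which the spectral condition stops guaranteeing an independent transversal therefore lies between $k/(\log k)^{O_\epsilon(1)}$ and $O(k/\log\log k)$. We leave the problem of finding its order of magnitude open.

\begin{thebibliography}{99}

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press, 2013.

\bibitem{Bradshaw} P.~Bradshaw. Cooperative colorings of forests. arXiv preprint, 2022.

\bibitem{BM} P.~Bradshaw and T.~Masa\v{r}\'ik. Single-conflict colorings of degenerate graphs. arXiv preprint, 2021.

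\bibitem{DEKO} Z.~Dvo\v{r}\'ak, L.~Esperet, R.~J. Kang, and K.~Ozeki. Single-conflict colouring. \emph{J. Graph Theory}, 97, 2021.

\bibitem{EG} P.~Erd\H{o}s and A.~Gy\'arf\'as. Split and balanced colorings of complete graphs. \emph{Discrete Math.}, 200, 1999.

\bibitem{EL} P.~Erd\H{o}s and L.~Lov\'asz. Problems and results on 3-chromatic hypergraphs and some related questions. In \emph{Infinite and Finite Sets}. North-Holland, 1975.

\bibitem{Furedi} Z.~F\"uredi. New asymptotics for bipartite Tur\'an numbers. \emph{J. Combin. Theory Ser. A}, 75, 1996.

\bibitem{FKK} Z.~F\"uredi, A.~Kostochka, and M.~Kumbhat. Minimal abundant packings and choosability with separation. arXiv preprint, 2013.

\bibitem{GS} S.~Glock and B.~Sudakov. An average degree condition for independent transversals. \emph{J. Combin. Theory Ser. B}, 154, 2022.

\bibitem{HZ} P.~Hell and X.~Zhu. On the adaptable chromatic number of graphs. \emph{European J. Combin.}, 29, 2008.

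\bibitem{JOR} S.~Janson, K.~Oleszkiewicz, and A.~Ruci\'nski. Upper tails for subgraph counts in random graphs. \emph{Israel J. Math.}, 142, 2004.

\bibitem{KK} R.~J. Kang and T.~Kelly. Colorings, transversals, and local sparsity. \emph{Random Structures Algorithms}, 61, 2022.

\bibitem{KZ} A.~V. Kostochka and X.~Zhu. Adapted list coloring of graphs and hypergraphs. \emph{SIAM J. Discrete Math.}, 22, 2008.

\bibitem{KTV} J.~Kratochv\'il, Zs.~Tuza, and M.~Voigt. Brooks-type theorems for choosability with separation. \emph{J. Graph Theory}, 27, 1998.

\bibitem{LS} P.-S. Loh and B.~Sudakov. Independent transversals in locally sparse graphs. \emph{J. Combin. Theory Ser. B}, 97, 2007.

\bibitem{MR} M.~Molloy and B.~Reed. \emph{Graph Colouring and the Probabilistic Method}. Springer, 2002.

\bibitem{RS} B.~Reed and B.~Sudakov. Asymptotically the list colouring constants are 1. \emph{J. Combin. Theory Ser. B}, 86, 2002.

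\bibitem{Ringel} G.~Ringel. \emph{Map Color Theorem}. Springer, 1974.

\bibitem{Wilf} H.~S. Wilf. The eigenvalues of a graph and its chromatic number. \emph{J. London Math. Soc.}, 42, 1967.

\end{thebibliography}

\end{document}
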